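\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pser}[1]{[\![#1]\!]}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
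\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ssi}{\mathrm{ss}}
\newcommand{\UD}{\mathrm{UD}}

\begin{document}
\title[Positivity of numbers of quiver representations]{On the positivity of the numbers of stable and irreducible quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equation of Mozgovoy and Reineke for the numbers of absolutely stable quiver representations by a finite sum over graphs, and prove their two conjectures on the expansion at $q=1$. For every quiver and dimension vector, the number of irreducible representations over $\F_q$ is shown to have nonnegative coefficients in $q-1$. A stratification of the moduli spaces by tori does not exist in general.
\end{abstract}
\maketitle

\section{Introduction}
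If a variety is a disjoint union of split tori, then its number of points over $\F_q$ is a polynomial in $q-1$ with nonnegative coefficients. The same positivity occurs in situations where no such decomposition is available, for example for homogeneous varieties \cite{BP} and for character varieties of free groups \cite{MR3}. This paper establishes it for moduli of quiver representations.

Reineke \cite{Rei1} showed that the absolutely stable representations of a quiver with dimension vector $\al$ are counted by a polynomial $a_\al\in\Z[q]$. The main theorem of Mozgovoy and Reineke \cite{MR1} determines these polynomials implicitly: one has to invert a series in a twisted power series ring and then take a plethystic logarithm. Both steps involve much cancellation. For the quiver with one vertex and $m$ loops, where $a_d$ counts absolutely irreducible $m$-tuples of $d\times d$ matrices up to conjugation, they proposed the following three statements \cite[Remark 6.5]{MR1}, the last one as an optimistic hope.
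\begin{enumerate}
\item[(A)] We have $a_d\in\N[q-1]$ for all $d$ (see also \cite[Conjecture 8.5]{Rei4}).
\item[(B)] Write $\Exp\big(\frac{\sum_d a_dx^d-x}{1-q}\big)=\sum_n f_n(m,x)(q-1)^n$. Then $(1-mx)^{3n-1}f_n$ is a polynomial in $m$ and $x$, of degree $3n-1$ in $x$, for all $n\ge1$.
\item[(C)] The moduli space of irreducible representations of dimension $d$ has a finite stratification by tori.
\end{enumerate}
Statement (A) was checked in \cite{MR1} for $m\le4$ and $d\le12$, and the linear coefficient was identified with a number of primitive necklaces in \cite{Rei3}. We are not aware of further progress on these statements. The closest result is \cite[Theorem 1.3]{MR3}. It gives positivity in $q-1$ for the semisimple representations of free groups, while positivity fails for the absolutely irreducible ones.

\smallskip
We prove (A) and (B) and disprove (C). The starting point is Theorem \ref{thr:diagrams}, which solves the equation of \cite{MR1}, for any quiver and any stability, by a finite sum over stable decorated graphs. If every vertex carries a loop, this sum can be rearranged into a formula for $a_\al$ all of whose terms are nonnegative in $q-1$ (Theorem \ref{thr:loops}). Thus (A) holds for all such quivers and all stabilities.

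For quivers without loops, the analogue of (A) is false even for the zero stability (Remark \ref{rmr:false}). However, it becomes true once the word ``absolutely'' is dropped. Theorem \ref{thr:irr} states that, for \emph{every} quiver and \emph{every} dimension vector, the numbers of irreducible and of semisimple representations over $\F_q$ have nonnegative coefficients in $q-1$. In particular, the analogue of (A) for the zero stability holds for all indivisible dimension vectors.

Statement (B) is proved in Theorem \ref{thr:taylor}, together with a formula for the leading coefficient. Finally, Theorem \ref{thr:tori} shows that (C) fails whenever $m\ge2$ and $d$ is not squarefree. We do not decide (C) for general squarefree $d$.

\smallskip
Several of our tools are adapted from elsewhere. Vertices with multiplicities come from the abelianization formula for semistable representations \cite{MPS,RSW}, and support graphs of thin representations are used in \cite{MR2}. The inversion in Section \ref{sec:diagrams} follows the classical enumeration of strongly connected digraphs \cite{Wr1,Rob}, and the suppression of bivalent vertices in Section \ref{sec:taylor} is Wright's method \cite{Wr2}. The positivity of cyclotomic polynomials in $q-1$ is also used in \cite{BP}. The induction in Section \ref{sec:irr} combines covering quivers, as in \cite{Rei3}, with the critical graphs of max-plus algebra \cite{BCOQ}.

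\smallskip
Section \ref{sec:prelim} fixes notation and recalls the results that we need. The general formula is derived in Section \ref{sec:diagrams}. It is applied to quivers with loops in Section \ref{sec:loops} and to arbitrary quivers in Section \ref{sec:irr}. Sections \ref{sec:taylor} and \ref{sec:tori} treat (B) and (C).

\section{Prerequisites on quiver representations}\label{sec:prelim}
We call a polynomial \emph{positive} if it belongs to $\Q_{\ge0}[q-1]$. The zero polynomial is allowed. The M\"obius function is denoted by $\mu$.

Let $\Ga$ be a finite quiver with set of vertices $I$, and let $e_i$, $i\in I$, be the standard basis of $\Z^I$. For $\al,\be\in\Z^I$, put $|\al|=\sum_i\al^i$ and
$$\ang{\al,\be}=\sum_{i\in I}\al^i\be^i-\sum_{h:i\to j}\al^i\be^j.$$
A stability is a linear map $\theta:\Z^I\to\Z$. The slope of a nonzero $\al\in\N^I$ is $\slp(\al)=\theta(\al)/|\al|$. A nonzero representation is stable (resp.\ semistable) if the slope of each nonzero proper subrepresentation is less than (resp.\ at most) its own slope. It is absolutely stable if it remains stable over all finite extensions of the base field. For $\theta=0$, stable means irreducible. We denote by $a_\al\in\Z[q]$ the polynomial counting isomorphism classes of absolutely stable representations of dimension $\al$ over $\F_q$ \cite{Rei1}.

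On $\Q(q)\pser{x_i\mid i\in I}$ we have the operations $\psi_k:q\mapsto q^k,\ x_i\mapsto x_i^k$. We put $\Exp(g)=\exp\big(\sum_{k\ge1}\psi_k(g)/k\big)$ for $g$ without constant term. Besides the usual product, we use the twisted product $x^\al\circ x^\be=q^{-\ang{\al,\be}}x^{\al+\be}$. Define rational functions $Z_\al$ by either of the equivalent formulas
\begin{equation}\label{eq:Z}
Z_\al(q)=\sum_{k\mid\al}\frac{a_{\al/k}(q^k)}{k(q^k-1)},\qquad
a_\al(q)=(q-1)\sum_{k\mid\al}\frac{\mu(k)}kZ_{\al/k}(q^k).
\end{equation}

Let $r_\al(q)$ be the number of semistable points in the space of $\F_q$-representations of dimension $\al$, divided by $\prod_i\#\GL_{\al^i}(\F_q)$. For $\eta\in\Q$, put $r^{(\eta)}=1+\sum_{\slp(\al)=\eta}r_\al x^\al$.

\begin{prp}[see \cite{Rei2}]\label{prp:HN}
The twisted product of the series $r^{(\eta)}$, with $\eta$ increasing from left to right, equals
\begin{equation}\label{eq:all}
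\sum_{\al\in\N^I}\frac{q^{-\ang{\al,\al}}\,x^\al}{\prod_{i\in I}\prod_{j=1}^{\al^i}(1-q^{-j})}.
\end{equation}
\end{prp}

By induction on $|\al|$, this identity determines all the $r_\al$. The main theorem of \cite{MR1} reads as follows.

\begin{thr}[{\cite[Theorem 4.1]{MR1}}]\label{thr:MR}
The inverse of $r^{(\eta)}$ for the twisted product is
$$\Exp\Big(\sum_{\slp(\al)=\eta}\frac{a_\al x^\al}{1-q}\Big)=\exp\Big(-\sum_{\slp(\al)=\eta}Z_\al x^\al\Big).$$
\end{thr}

We will also use Euler's identity (see \cite[Lemma 2.3]{MR1})
\begin{equation}\label{eq:euler}
\sum_{n\ge0}\frac{x^n}{\prod_{j=1}^n(1-q^{-j})}=\exp\Big(\sum_{k\ge1}\frac{x^k}{k(1-q^{-k})}\Big).
\end{equation}

\section{Stable diagrams}\label{sec:diagrams}
Let $V$ be a finite set in which every element $v$ has a \emph{type} $i(v)\in I$ and a \emph{multiplicity} $k(v)\ge1$. For $u,v\in V$, possibly equal, the \emph{possible edges} from $u$ to $v$ are the following:
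\begin{itemize}
\item one \emph{solid} edge $e$ for every arrow $i(u)\to i(v)$ of $\Ga$, with exponent $n(e)=k(u)k(v)$;
\item one \emph{dashed} edge $e$ if $i(u)=i(v)$, with exponent $n(e)=-k(u)k(v)$.
\end{itemize}
A \emph{diagram} $D$ over $\Ga$ consists of such a set $V$ and a set $E$ of possible edges. Its weight is $\wt(D)=\wt(V)\wt(E)$, where
$$\wt(V)=\prod_{v\in V}\frac1{k(v)(1-q^{-k(v)})},\qquad \wt(E)=\prod_{e\in E}(q^{n(e)}-1).$$
For $U\subset V$, put $\dim U=\sum_{v\in U}k(v)e_{i(v)}$, and put $\dim D=\dim V$. There are finitely many isomorphism classes of diagrams of a given dimension. The \emph{mass} of a family of such classes is $\sum_{[D]}\wt(D)/\#\Aut D$. Equivalently, one sums $\wt(D)/n!$ over the diagrams of the family with vertex set $\{1,\dots,n\}$, for all $n$.

For any set $\mathcal E$ of possible edges, we have
\begin{equation}\label{eq:edges}
\sum_{E\subset\mathcal E}\wt(E)=q^{n(\mathcal E)},\qquad n(\mathcal E)=\sum_{e\in\mathcal E}n(e).
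\end{equation}
If $\mathcal E$ consists of all possible edges from $U$ to $U'$, then $n(\mathcal E)=-\ang{\dim U,\dim U'}$.

A subset $U\subset V$ is \emph{closed} if no edge of $D$ goes from $U$ to $V\setminus U$. A nonempty diagram is stable (resp.\ semistable) if $\slp(\dim U)<\slp(\dim D)$ (resp.\ $\le$) for all nonempty proper closed subsets $U$. Stable diagrams are connected. For $\theta=0$, they are precisely the strongly connected diagrams.

\begin{thr}\label{thr:diagrams}
For any quiver, any stability and any nonzero $\al\in\N^I$, the function $Z_\al$ is the mass of the stable diagrams of dimension $\al$. Hence
$$a_\al(q)=(q-1)\sum_{k\mid\al}\frac{\mu(k)}k\sum_{\substack{[D]\text{ stable}\\ \dim D=\al/k}}\frac{\psi_k(\wt D)}{\#\Aut D}.$$
\end{thr}
\begin{proof}
For functions $\varphi,\varphi'$ on isomorphism classes of diagrams, define
$$\int\varphi=\sum_{[D]}\frac{\varphi(D)\wt(D)}{\#\Aut D}x^{\dim D},\qquad
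(\varphi*\varphi')(D)=\sum_{U\text{ closed}}\varphi(D|_{V\setminus U})\varphi'(D|_U).$$
A diagram with a closed subset $U$ is given by its two restrictions and an arbitrary set of edges from $V\setminus U$ to $U$. So \eqref{eq:edges} implies $\int(\varphi*\varphi')=\int\varphi\circ\int\varphi'$. By \eqref{eq:edges} and \eqref{eq:euler}, the integral of the constant function $1$ is the series \eqref{eq:all}.

Let $1_\eta$ be the characteristic function of the semistable diagrams of slope $\eta$, together with the empty diagram. Unions and intersections of closed subsets are closed, and $\dim$ is additive. Therefore the usual argument gives every diagram a unique Harder--Narasimhan filtration by closed subsets. This means that $1$ is the $*$-product of the functions $1_\eta$, with $\eta$ increasing from left to right. Proposition \ref{prp:HN} now gives $\int1_\eta=r^{(\eta)}$.

Put $\varepsilon(D)=(-1)^j$ if $D$ is a disjoint union of $j\ge0$ stable diagrams of slope $\eta$, and $\varepsilon(D)=0$ otherwise. We claim that $(1_\eta*\varepsilon)(D)=0$ for nonempty $D$. An extension of semistable diagrams of slope $\eta$ is semistable of slope $\eta$, so we may assume $1_\eta(D)=1$. The closed subsets of slope $\eta$, together with $\emptyset$, then form a lattice under union and intersection, and $1_\eta(D|_{V\setminus U})=1$ for each of its members $U$. Its minimal nonempty members $U_1,\dots,U_j$, where $j\ge1$, are disjoint and stable, and there are no edges between them. The closed subsets with $\varepsilon(D|_U)\ne0$ are exactly the unions of some of the $U_i$. So $(1_\eta*\varepsilon)(D)=(1-1)^j=0$.

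It follows that $\int\varepsilon$ is the twisted inverse of $r^{(\eta)}$. By the exponential formula, $\int\varepsilon=\exp(-\int1^{\rm st}_\eta)$, where $1^{\rm st}_\eta$ is the characteristic function of the stable diagrams of slope $\eta$. We conclude by Theorem \ref{thr:MR} and \eqref{eq:Z}.
\end{proof}

\section{Quivers with loops}\label{sec:loops}
In this section the stability is arbitrary. Fix a nonzero $\al\in\N^I$. Assume that every vertex $i$ with $\al^i\ge2$ carries a loop, and choose such a loop $\ell_i$.

For $\be\le\al$, define a quiver $\Ga[\be]$ with set of vertices $V_\be=\{(i,p)\mid i\in I,\ 1\le p\le\be^i\}$. Every arrow $h:i\to j$ of $\Ga$ gives one arrow $(i,p)\to(j,p')$ for all $p,p'$, except that for $h=\ell_i$ we keep only the arrows with $p=p'$. The number of arrows from $u=(i,p)$ to $v=(j,p')$ is therefore
\begin{equation}\label{eq:arrows}
\delta_{uv}-\ang{e_i,e_j}.
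\end{equation}
The group $S_\be=\prod_iS_{\be^i}$ acts on $\Ga[\be]$. A \emph{graph} of dimension $\be$ is a subquiver $G\subset\Ga[\be]$ containing all vertices. We give $(i,p)$ the dimension $e_i$ and define stability of graphs as for diagrams.

\begin{thr}\label{thr:loops}
Under the above assumption, we have
$$a_\al(q)=\frac1{\#S_\al}\sum_{\si\in S_\al}\ \sum_{\substack{G\subset\Ga[\al]\text{ stable}\\ \si G=G}}\det\big(q-\si\mid H_1(G,\Q)\big).$$
Every summand is positive. In particular, $a_\al\in\N[q-1]$.
\end{thr}
\begin{proof}
By a pair of dimension $\be$ we mean a graph $G\subset\Ga[\be]$ with an element $\si\in S_\be$ such that $\si G=G$. For a finite set $X$ permuted by $\si$, put
$$\Delta(X)=\det(q-\si\mid\Q^X)=\prod_{O\in X/\si}(q^{\#O}-1).$$
Let $w(G,\si)=\Delta(G_1)/\Delta(V_\be)$, where $G_1$ is the set of arrows of $G$. If $G$ is connected, the exact sequence $0\to H_1(G,\Q)\to\Q^{G_1}\to\Q^{V_\be}\to\Q\to0$ shows that $(q-1)w(G,\si)$ is the determinant in the theorem. Let $C_\be$ be the sum of $w(G,\si)/\#S_\be$ over the pairs of dimension $\be$ with $G$ stable. In view of \eqref{eq:Z}, the formula will follow from
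\begin{equation}\label{eq:ZC}
Z_\be(q)=\sum_{k\mid\be}\frac1kC_{\be/k}(q^k),\qquad 0\ne\be\le\al.
\end{equation}

Call a pair \emph{weakly stable} if the stability inequality holds for all nonempty proper closed subsets that are $\si$-invariant. We first show that
\begin{equation}\label{eq:weak}
Z_\be=\frac1{\#S_\be}\sum_{(G,\si)\text{ weakly stable}}w(G,\si).
\end{equation}
Fix $\si$ and regard its cycles on $V_\be$ as the vertices of a diagram, the multiplicity of a cycle being its length. Both weak stability of $(G,\si)$ and stability of a diagram on these vertices depend only on which ordered pairs of distinct cycles are joined, and they impose the same condition on this information.

For any $X$, the sum of $\Delta(X')$ over the invariant subsets $X'\subset X$ is $q^{\#X}$. So, by \eqref{eq:arrows}, the nonempty invariant sets of arrows from a cycle $O$ to a cycle $O'\ne O$ contribute $q^{-\ang{\dim O,\dim O'}}-1$. By \eqref{eq:edges}, the nonempty sets of edges from $O$ to $O'$ in a diagram contribute the same amount. A cycle $O$ of length $k$, together with all invariant sets of arrows inside it, contributes
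$$\frac{q^{k-\ang{\dim O,\dim O}}}{q^k-1}=\frac{q^{-\ang{\dim O,\dim O}}}{1-q^{-k}}.$$
This is $k$ times the contribution of the vertex $O$ of a diagram together with all sets of loops at it. Finally, the proportion of $\si\in S_\be$ having $n_{ik}$ cycles of type $i$ and length $k$ is $\prod_{i,k}(k^{n_{ik}}n_{ik}!)^{-1}$. Thus \eqref{eq:weak} follows from Theorem \ref{thr:diagrams}.

Next, a pair is weakly stable if and only if the connected components of $G$ are stable and are permuted transitively by $\si$. Indeed, let the pair be weakly stable. The Harder--Narasimhan filtration of $G$ is invariant, so $G$ is semistable. Let $U$ be a minimal nonempty closed subset of slope $\slp(\be)$. It is stable, and its translates are equal or disjoint. Their union is closed, invariant and of slope $\slp(\be)$, so it equals $V_\be$. Conversely, if the components are stable and permuted transitively, then a nonempty proper invariant closed subset meets each of them in a nonempty proper closed subset. Hence it has smaller slope.

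Consider a weakly stable pair with $k$ components, one of which, $G_0$, is marked. Sending it to $(G_0,\si^k|_{G_0})$ is an equivalence between the groupoid of such marked pairs and the groupoid of pairs of dimension $\be/k$ with stable graph. The orbits of $\si$ are $k$ times as long as the corresponding orbits of $\si^k$ on $G_0$, so $w(G,\si)=\psi_k\big(w(G_0,\si^k|_{G_0})\big)$. There are $k$ choices of the marking. Hence the pairs with $k$ components contribute $\frac1kC_{\be/k}(q^k)$ to \eqref{eq:weak}, which proves \eqref{eq:ZC}.

Since $\si$ has finite order, each determinant is a product of factors $q-1$, $(q-1)+2$ and
$$q^2-2q\cos\varphi+1=(q-1)^2+2(1-\cos\varphi)\big((q-1)+1\big).$$
So it is positive. As $a_\al\in\Z[q]$, we obtain $a_\al\in\N[q-1]$.
\end{proof}

\begin{crl}
For the $m$-loop quiver, $a_d\in\N[q-1]$ for all $d\ge1$. If $m,d\ge2$, the coefficient of $(q-1)^j$ is nonzero for all $1\le j\le(m-1)d^2+1$.
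\end{crl}
\begin{proof}
For $m,d\ge2$, the quiver $\Ga[d]$ has $(m-1)d^2+d$ arrows and contains an oriented cycle through all vertices. Adding the other arrows one at a time, we get strongly connected graphs with every first Betti number $j$ in the stated range. Such a graph contributes a monic determinant of degree $j$.
\end{proof}

\begin{exm}
Let $m=2$ and $d=3$. The six loops of $\Ga[3]$ give a factor $q^6$. Apart from this factor, the identity, a transposition and a $3$-cycle contribute $q^4+2q^3-3q^2-2q+2$, $q^4-q^2$ and $q^4-q^3+q-1$, respectively. Averaging over $S_3$, we get $a_3=q^{10}-q^8$.
\end{exm}

\begin{rmr}\label{rmr:false}
The assumption on loops cannot be omitted. Take the quiver $1\rightleftarrows0\rightleftarrows2$ with $\theta=0$ and $\al=(2,2,2)$. In an irreducible representation of this dimension all four maps are invertible. So $a_\al$ counts the absolutely irreducible two-dimensional representations of the free group of rank two. By \cite[Section 2]{MR3},
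$$a_\al=(q-1)^2(q^3-q^2-1)=(q-1)^5+2(q-1)^4+(q-1)^3-(q-1)^2.$$
For nonzero stability, positivity can fail even for indivisible $\al$. For the four subspace quiver, the configurations of four distinct lines in a plane give $a_\al=q-2$.
\end{rmr}

\section{Irreducible representations of arbitrary quivers}\label{sec:irr}
In this section $\theta=0$ and $\Ga$ is arbitrary. Let $\irr_\al(q)$ and $\ssi_\al(q)$ be the numbers of isomorphism classes of irreducible and of semisimple representations of dimension $\al$ over $\F_q$. They are polynomials in $q$. With $a=\sum_\al a_\al x^\al$, it follows from \cite[Corollary 3.3]{MR1} that
\begin{equation}\label{eq:ss}
\sum_\al\ssi_\al x^\al=\prod_{\al\ne0}(1-x^\al)^{-\irr_\al}=\Exp(a).
\end{equation}

\begin{thr}\label{thr:irr}
For any quiver and any nonzero $\al\in\N^I$, we have
$$\irr_\al\in\Q_{\ge0}[q-1],\qquad\ssi_\al\in\N[q-1].$$
If $\al$ is indivisible, then $a_\al\in\N[q-1]$.
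\end{thr}

As in \cite{MR1}, we consider the series
\begin{equation}\label{eq:f}
f=\Exp\Big(\frac{a-\sum_ix_i}{1-q}\Big),\qquad\text{and we write}\qquad L=-\log f=\sum_\al L_\al(\Ga)x^\al.
\end{equation}
Theorem \ref{thr:irr} will be deduced from the following result.

\begin{thr}\label{thr:L}
For any quiver and any $\al$, the function $L_\al(\Ga)$ is a positive polynomial.
\end{thr}

Call a diagram \emph{essential} if it is strongly connected and has a solid edge. Apply Theorem \ref{thr:diagrams} to $\Ga$ and to the quiver with the same vertices and no arrows, for which $a=\sum_i x_i$. This shows that $L_\al(\Ga)$ is the mass of the essential diagrams of dimension $\al$. It depends only on the full subquiver on $\supp\al$, so it also makes sense for locally finite quivers and finitely supported $\al$.

The dashed edges have negative weights. The next lemma will allow us to cancel them against solid edges.

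\begin{lmm}\label{lmm:form}
If $L_\be(\Ga)\ne0$, then $\ang{\be,\ga}\le0$ and $\ang{\ga,\be}\le0$ for all dimension vectors $\ga$.
\end{lmm}
\begin{proof}
By \eqref{eq:f}, the vector $\be$ is a multiple of the dimension of an irreducible representation $S$, over some finite field, on which some arrow acts nontrivially. The sum of the images of all arrows is a nonzero subrepresentation of $S$, and the common kernel of all arrows is a proper one. So, for every vertex $i$, the map $\bigoplus_{j\to i}S_j\to S_i$ is surjective and the map $S_i\to\bigoplus_{i\to j}S_j$ is injective. Hence $\ang{\be,e_i}\le0$ and $\ang{e_i,\be}\le0$.
\end{proof}

\subsection{Gradings}
A \emph{grading} $\om$ of $\Ga$ assigns a real degree $\om(h)$ to each arrow $h$. In a diagram, a solid edge has the degree of its arrow and a dashed edge has degree $0$. Walks are always oriented, and the degree of a walk is the sum of the degrees of its edges. Closed walks are assumed to have at least one edge.

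For an essential diagram $D$, let $\la(D)$ be the minimum of the ratio of the degree to the number of solid edges, taken over the closed walks that contain a solid edge. The minimum is attained on a simple cycle. Let $W_\al(\Ga,\om)$ and $P_\al(\Ga,\om)$ be the masses of the essential diagrams of dimension $\al$ with $\la(D)=0$ and with $\la(D)>0$, respectively. Subtracting a constant from $\om$ subtracts it from $\la(D)$. Therefore
\begin{equation}\label{eq:walls}
L_\al(\Ga)=\sum_{\la\in\R}W_\al(\Ga,\om-\la),\qquad P_\al(\Ga,\om)=\sum_{\la>0}W_\al(\Ga,\om-\la),
\end{equation}
where both sums have finitely many nonzero terms.

The covering quiver $\tGa$ has vertices $(i,s)\in I\times\R$, and it has an arrow $(i,s)\to(j,s+\om(h))$ for each $h:i\to j$ and $s\in\R$. We call $s$ the level of $(i,s)$. For a dimension vector $\be$ of $\tGa$, let $\pi\be\in\N^I$ be its projection, and let $\tau_s\be$ be obtained by raising all levels by $s$. Let $B$ be the set of those $\be$ for which $L_\be(\tGa)\ne0$ and the lowest level in $\supp\be$ is $0$. These supports are connected, so only finitely many $\be\in B$ have a given projection.

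Given $\bbe=(\be_1,\dots,\be_n)\in B^n$, we enlarge $\Ga$ to a finite graded quiver $\Ga_\bbe$ with set of vertices $I\sqcup\{1,\dots,n\}$. Put $\be_i=e_{(i,0)}$ for $i\in I$. For each ordered pair of vertices $(u,v)$, not both in $I$, and each $s\in\R$, we add
$$-\ang{\be_u,\tau_s\be_v}_{\tGa}$$
arrows $u\to v$ of degree $s$. This number is nonnegative by Lemma \ref{lmm:form}. The extended grading is again denoted by $\om$. For $\ga\in\N^I$, let $\ga^+$ be its extension by $1$ at each new vertex.

\begin{prp}\label{prp:contract}
We have
$$W_\al(\Ga,\om)=\sum_{\substack{\be\in B\\ \pi\be=\al}}L_\be(\tGa)
+\sum_{n\ge1}\frac{(q-1)^n}{n!}\sum_{(\bbe,\ga)}P_{\ga^+}(\Ga_\bbe,\om)\prod_{j=1}^nL_{\be_j}(\tGa),$$
where the inner sum runs over $\bbe\in B^n$ and $\ga\in\N^I$ such that $\ga+\sum_j\pi\be_j=\al$.
\end{prp}
\begin{proof}
Let $D$ be essential with $\la(D)=0$, so that all closed walks have nonnegative degree. Call an edge \emph{critical} if it lies on a closed walk of degree $0$. The connected components of the graph of critical edges are strongly connected. Those containing a solid edge are called the \emph{cores} of $D$. There is at least one core.

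Each critical edge has a return walk of the opposite degree. So, from a closed walk of critical edges, we can build a closed walk of the opposite degree, and both degrees must vanish. Hence each core has a unique function $\ell$ on its vertices, with minimum $0$, such that $\ell(v)=\ell(u)+\deg e$ for all its edges $e:u\to v$. With the types $(i(v),\ell(v))$, the core is an essential diagram over $\tGa$ with lowest level $0$. Put $\ell=0$ outside the cores, and define the \emph{reduced degree} of a possible edge $e:u\to v$ to be $\deg e+\ell(u)-\ell(v)$. This does not change the degrees of closed walks. An edge of $D$ of reduced degree $0$ with both ends in one core is critical, so it belongs to that core.

Conversely, fix essential diagrams $K_1,\dots,K_n$ over $\tGa$ with lowest level $0$, where $n\ge1$. Fix also a set $V_0$ of further vertices, with types in $I$ and multiplicities, placed at level $0$. Let $F$ be a set of possible edges over $\Ga$ on the union of all these vertices, with no edge of reduced degree $0$ inside any one $K_j$. Let $D$ be the diagram formed by $F$ and the edges of the $K_j$. Let $\overline D$ be the oriented graph on $V_0\sqcup\{1,\dots,n\}$ obtained by contracting each $K_j$ to a vertex $j$. Its edges are those of $F$, with their reduced degrees. We claim that $D$ is essential with $\la(D)=0$ and with cores $K_1,\dots,K_n$ if and only if
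\begin{itemize}
\item[$(*)$] $\overline D$ is strongly connected, and every closed walk in $\overline D$ has positive degree unless it consists of dashed edges between vertices of $V_0$.
\end{itemize}
The $K_j$ are strongly connected and their edges have reduced degree $0$. So $D$ is strongly connected if and only if $\overline D$ is. Moreover, the closed walks of $\overline D$ are exactly the images of the closed walks of $D$ that meet $F$, and degrees are preserved. If $(*)$ holds, then all closed walks of $D$ have nonnegative degree. Those of degree $0$ are the walks in a single $K_j$ and the dashed walks in $V_0$. Hence $\la(D)=0$ and the cores are the $K_j$. Suppose, on the other hand, that $\la(D)=0$ and the cores are the $K_j$. A closed walk of degree $0$ that meets $F$ lies in a critical component which is not a core. So it is a dashed walk in $V_0$. This proves the claim.

We now sum $\wt(F)$ over the sets $F$ satisfying $(*)$. Put $\be_j=\dim K_j$ and $k(j)=1$ for $1\le j\le n$, and put $\be_v=e_{(i(v),0)}$ for $v\in V_0$. Consider triples $(u,v,s)$, where $u,v$ are vertices of $\overline D$, not both in $V_0$, and $s\in\R$. Condition $(*)$ depends only on the edges inside $V_0$ and on the set of triples for which $\overline D$ has an edge $u\to v$ of degree $s$. It excludes the triples $(j,j,0)$. For any other triple, \eqref{eq:edges} shows that the nonempty sets of such edges have total weight
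\begin{equation}\label{eq:triple}
q^{-k(u)k(v)\ang{\be_u,\tau_s\be_v}_{\tGa}}-1.
\end{equation}
Thus $\sum_F\wt(F)$ depends on the $K_j$ only through their dimensions. Summation over the $K_j$ of given dimensions produces the factor $\prod_jL_{\be_j}(\tGa)$, so we may assume that $\bbe\in B^n$.

Consider diagrams over $\Ga_\bbe$ on the set $V_0\sqcup\{1,\dots,n\}$, where $j$ has type $j$ and multiplicity $1$. Their dimension is $\ga^+$, with $\ga=\dim V_0$. Their possible edges inside $V_0$ are the same as over $\Ga$. By the construction of $\Ga_\bbe$, the nonempty sets of solid edges $u\to v$ of degree $s$ have total weight \eqref{eq:triple}. Condition $(*)$ corresponds to strong connectedness together with positivity of the degree of every closed walk containing a solid edge. Each new vertex, with its optional dashed loop, contributes the additional factor $q^{-1}/(1-q^{-1})=(q-1)^{-1}$. The resulting diagram is essential, except when $n=1$ and $V_0$ and $F$ are empty. This exception gives the first sum in the proposition. All other terms give the second sum, where $1/n!$ accounts for the numbering of the cores.
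\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thr:L}]
We show that $L_\al(\Ga)$ and all $P_\al(\Ga,\om)$ are positive. We use induction on the \emph{size}
$$\big(|\al|,\ |\al|-\#\supp\al,\ \#\{\text{arrows with both ends in }\supp\al\}\big)\in\N^3$$
of $(\Ga,\al)$, ordered lexicographically. We may assume $\supp\al=I$.

If $|\al|=1$, both functions have the form $(q^m-1)/(q-1)$, where $m$ is the number of loops or of loops of positive degree. Suppose that $|\al|>1$ and that a vertex $i$ with $\al^i=1$ has a loop $h$. Every strongly connected diagram of dimension $\al$ then has a solid edge which is not a loop. So deleting $h$ divides $L_\al$ by $q$. It divides $P_\al$ by $q$ if $\om(h)>0$ and leaves it unchanged otherwise. Deleting $h$ also reduces the size. We may therefore assume that $\al^i\ge2$ at every vertex with a loop.

Consider the terms in Proposition \ref{prp:contract}, for an arbitrary grading. We have $|\ga^+|=|\ga|+n\le|\al|$, with equality only if all $|\be_j|=1$. In that case each $\be_j$ equals $e_{(i,0)}$ for a vertex $i$ with a loop, so $\al^i\ge2$. The entry $\al^i$ is then split into at least two nonzero entries of $\ga^+$, and $\ga^+$ has larger support than $\al$. Hence $(\Ga_\bbe,\ga^+)$ always has smaller size, and all factors $P_{\ga^+}(\Ga_\bbe,\om)$ are positive.

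Now let $\be\in B$ with $\pi\be\le\al$. If $|\be|=|\al|$, then $\supp\be$ maps onto $I$. If this map is bijective, the arrows within $\supp\be$ map injectively to those of $\Ga$. So $(\tGa,\be)$ has smaller size, unless the full subquiver on $\supp\be$ projects isomorphically onto $\Ga$ and $\pi\be=\al$. In this exceptional case $L_\be(\tGa)=L_\al(\Ga)$, and all oriented cycles of $\Ga$ have degree $0$. We conclude that $W_\al(\Ga,\om)$ is positive in each of the following cases:
\begin{enumerate}
\item some oriented cycle of $\Ga$ has nonzero degree;
\item $L_\al(\Ga)$ is positive.
\end{enumerate}

If $\Ga$ has no arrows or is not strongly connected, then $L_\al(\Ga)=0$. If $\Ga$ is a single oriented cycle, then $a-\sum_i x_i=(q-1)\prod_i x_i$. So $f=1-\prod_ix_i$, and $L_\al(\Ga)$ is a nonnegative constant. In all other cases, there are an oriented cycle $C$ and an arrow $h$ not on $C$, and $h$ lies on an oriented cycle $C'$. Let $\om$ be $1$ on $h$ and $0$ on the other arrows. For the grading $\om-\la$, the cycle $C$ has nonzero degree if $\la\ne0$, and $C'$ has nonzero degree if $\la=0$. So $L_\al(\Ga)$ is positive by (1) and \eqref{eq:walls}. Finally, (2) and \eqref{eq:walls} show that $P_\al(\Ga,\om)$ is positive for every grading.
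\end{proof}

\subsection{Passage to the counting polynomials}
Put $\phi_n=\sum_{d\mid n}\mu(n/d)(q^d-1)$. Call a sequence of polynomials $(u_n)_{n\ge1}$ \emph{admissible} if $u'_n=\sum_{d\mid n}\mu(n/d)u_d$ is positive for all $n$. Its terms $u_n=\sum_{d\mid n}u'_d$ are then positive too.

\begin{lmm}\label{lmm:adm}
For any positive polynomial $g$, the sequence $\big(\phi_n(q)g(q^n)\big)_{n\ge1}$ is admissible.
\end{lmm}
\begin{proof}
First let $g=1$. Let $\mu_2$ be the Dirichlet square of $\mu$. It is multiplicative, with values $-2,1,0,0,\dots$ at $p,p^2,p^3,p^4,\dots$ The polynomial $\phi_n'$ vanishes at $q=1$, and its coefficient of $(q-1)^k$, $k\ge1$, is
$$\sum_{d\mid n}\mu_2(d)\binom{n/d}k.$$
For $k=1$, this is multiplicative in $n$, with values $p-2$ at $p$ and $p^{e-2}(p-1)^2$ at $p^e$, $e\ge2$. For $k\ge2$, we have $\binom{n/d}k\le d^{-2}\binom nk$, and
$$\sum_{\mu_2(d)<0}\frac{|\mu_2(d)|}{d^2}=\frac12\Big(\prod_p(1+p^{-2})^2-\prod_p(1-p^{-2})^2\Big)=\frac{15^2-6^2}{2\pi^4}<1.$$
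So the term $d=1$ dominates the negative terms. Thus $(\phi_n)$ is admissible.

In particular, the $\phi_n$ are positive, which means that $(q^n-1)$ is admissible. Admissible sequences are closed under nonnegative linear combinations. They are also closed under products, because $(uv)'_n=\sum_{\operatorname{lcm}(d,e)=n}u'_dv'_e$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:irr}]
The first step follows \cite[Section 4]{MR3}. Put $b=(a-\sum_ix_i)/(q-1)$, so that $L=\sum_k\psi_k(b)/k$. Since $q^k-1=\sum_{d\mid k}\phi_d$, we have
\begin{equation}\label{eq:logExp}
\log\Exp\Big(a-\sum_ix_i\Big)=\sum_{k\ge1}\frac{q^k-1}k\psi_k(b)=\sum_{d\ge1}\frac{\phi_d}d\psi_d(L).
\end{equation}
By Theorem \ref{thr:L} and Lemma \ref{lmm:adm}, this series has positive coefficients. Hence so does $\Exp(a)$, which is its exponential multiplied by $\prod_i(1-x_i)^{-1}$. The coefficients of $\Exp(a)$ lie in $\Z[q]$, because those of $a$ do. So $\ssi_\al\in\N[q-1]$ by \eqref{eq:ss}.

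Put $c_\al=\irr_\al-\delta_{|\al|,1}$. By \eqref{eq:ss}, the coefficient of $x^\al$ in \eqref{eq:logExp} is $\sum_{j\mid\al}c_{\al/j}/j$. M\"obius inversion gives
$$c_\al(q)=\sum_{n\mid\al}\frac1n\sum_{d\mid n}\mu(n/d)\,\phi_d(q)\,\psi_d\big(L_{\al/n}(\Ga)\big).$$
Each inner sum is positive by Theorem \ref{thr:L} and Lemma \ref{lmm:adm}. So $\irr_\al$ is positive. Finally, the degree over $\F_q$ of the endomorphism field of an irreducible representation divides its dimension vector. Hence $a_\al=\irr_\al$ for indivisible $\al$.
\end{proof}

\section{Taylor coefficients}\label{sec:taylor}
Let $\Ga$ be the quiver with one vertex and $m\ge2$ loops. Expand the series \eqref{eq:f} as $f=\sum_{n\ge0}f_n(m,x)(q-1)^n$. It is known that $f_0=1-mx$. We will use the recursion of \cite[Theorem 6.1]{MR1}, which in this case reads
\begin{equation}\label{eq:rec}
[x^d]\ \frac{f}{\prod_{i=0}^{(m-1)d}(1-q^ix)}=\delta_{d,0},\qquad d\ge0.
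\end{equation}

\begin{thr}\label{thr:taylor}
For every $n\ge1$, the function $(1-mx)^{3n-1}f_n(m,x)$ is a polynomial in $m$ and $x$. For every $m\ge2$, it has degree exactly $3n-1$ in $x$, with leading coefficient
$$(-m)^{3n}\binom{1-1/m}{n+1}.$$
Moreover, $f_1=\binom m2\frac{x(x-1)}{(1-mx)^2}$.
\end{thr}

Put $c=m-1$, $q=e^\hbar$, $\vartheta=x\frac d{dx}$ and $F=f/(1-mx)$. We first bound the pole at $x=1/m$.

\begin{lmm}\label{lmm:pole}
The function $(1-mx)^{3n-1}f_n$ is given by an element of the ring $A=\Q[m,x,(1-x)^{-1}]$.
\end{lmm}
\begin{proof}
Apply Theorem \ref{thr:diagrams}. The nonempty sets of edges from $u$ to $v$ have total weight $q^{ck(u)k(v)}-1=\sum_{j\ge1}(c\hbar k(u)k(v))^j/j!$. We read the $j$-th term as $j$ parallel arrows and sum over the multiplicities of the vertices. In $\Q(\!(\hbar)\!)\pser x$, this gives
$$\sum_dZ_dx^d=\sum_{[H]}\frac{(c\hbar)^{\#H_1}}{\#\Aut H}\prod_{v\in H_0}\vartheta^{\val v}Y,\qquad Y=\sum_{k\ge1}\frac{x^k}{k(1-q^{-k})}.$$
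Here $H=(H_0,H_1)$ runs over the finite strongly connected quivers, and $\val v$ is the valency of $v$, with loops counted twice. For $j\ge2$, we have
$$Y_j:=\hbar\,\vartheta^jY=\sum_{k\ge1}k^{j-2}x^k\frac{k\hbar}{1-e^{-k\hbar}}\in A\pser\hbar,\qquad Y_2\equiv\frac x{1-x}\pmod\hbar.$$

The quiver with no arrows contributes $Y$. The oriented cycles contribute $-\log(1-cY_2)$. Every other $H$ arises by subdividing the arrows of a unique strongly connected quiver $K$ with all valencies at least $3$, and each inserted vertex gives a factor $cY_2$. Since
$$-\log f=\sum_dZ_dx^d-\sum_k\frac{x^k}{k(q^k-1)},\qquad Y-\sum_k\frac{x^k}{k(q^k-1)}=-\log(1-x),$$
we obtain
\begin{equation}\label{eq:kernel}
f=(1-x)(1-cY_2)\exp\bigg(-\sum_{[K]}\frac{\hbar^{\#K_1-\#K_0}}{\#\Aut K}\Big(\frac c{1-cY_2}\Big)^{\#K_1}\prod_{v\in K_0}Y_{\val v}\bigg).
\end{equation}
From $2\#K_1\ge3\#K_0$ we get $0<\#K_1\le3(\#K_1-\#K_0)$. In particular, each power of $\hbar$ involves only finitely many $K$.

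Let $\mathcal R$ be the ring of series $\sum_nu_n\hbar^n(1-mx)^{-3n}$ with $u_n\in A$. The series $(1-x)(1-cY_2)/(1-mx)$ lies in $1+\frac{\hbar}{1-mx}A\pser\hbar$, so it is a unit of $\mathcal R$. By the above inequality, every term of the sum in \eqref{eq:kernel} lies in $\mathcal R$ and vanishes at $\hbar=0$. Hence $F\in\mathcal R$. Substituting $\hbar=\log(1+(q-1))$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:taylor}]
Fix $m\ge2$ and write $F=\sum_nF_n\hbar^n$, with $F_n\in\Q(x)$ and $F_0=1$. It remains to study the $F_n$ at $x=1$ and $x=\infty$. Define polynomials $p_j(\nu)$ and a series $E(\nu)$ by
$$\frac{e^{(\nu+1)u}-1}{e^u-1}-\nu-1=\sum_{j\ge1}p_j(\nu)u^j,\qquad
E(\nu)=\exp\Big(\sum_{j\ge1}p_j(\nu)\hbar^j\vartheta^{j-1}\frac x{1-x}\Big).$$
Then $E(\nu)=\sum_{j,l}\hbar^j\nu^lE_{jl}$, with finitely many $l$ for each $j$. The functions $E_{jl}\in\Q(x)$ are regular at $\infty$. Expanding the logarithm in powers of $x$, we find, for integers $\nu\ge0$ and $k\ge1$,
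\begin{equation}\label{eq:E}
E(\nu)=\prod_{i=0}^\nu\frac{1-x}{1-q^ix},\qquad E(-k)=\prod_{i=1}^{k-1}\frac{1-q^{-i}x}{1-x}.
\end{equation}

Put $z=x(1-x)^c$ and $\partial=cz\frac d{dz}=\frac{cx(1-x)}{1-mx}\frac d{dx}$. A change of variables in the residue gives $[z^d]g=[x^d]\,g\,(1-mx)(1-x)^{-cd-1}$ for any power series $g$. So \eqref{eq:rec} says that $[z^d]E(cd)F=\delta_{d,0}$. Equivalently,
\begin{equation}\label{eq:diff}
\sum_{j,l}\hbar^j\partial^l(E_{jl}F)=1.
\end{equation}
This is an identity in $\Q(x)\pser\hbar$, and we may expand it at any point. If $\zeta$ is a local parameter with $\partial\zeta=\kappa\zeta$ for a constant $\kappa$, we obtain
\begin{equation}\label{eq:local}
[\zeta^r]\,E(\kappa r)F=\delta_{r,0},\qquad r\in\Z.
\end{equation}

At $x=1$, take $\zeta=x^{1/c}(1-x)$, so that $\zeta^c=z$ and $\kappa=1$. Suppose that some $F_n$ has a pole there. Choose $n$ minimal, and let $k$ be the order of the pole. We have $E(-k)\equiv1\pmod\hbar$, and by \eqref{eq:E} the coefficients of $E(-k)$ have poles of order less than $k$. So the coefficient of $\hbar^n\zeta^{-k}$ in $E(-k)F$ is nonzero, contrary to \eqref{eq:local}. Thus no $f_n$ has a pole at $x=1$. The polar coefficients of the element of $A$ in Lemma \ref{lmm:pole} are polynomials in $m$ that vanish at all integers $m\ge2$. Hence this element lies in $\Q[m,x]$.

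At $x=\infty$, take $\zeta=x^{-1}(1-x^{-1})^{-c/m}$, so that $\zeta^{-m}=\pm z$ and $\kappa=-c/m$. The same argument shows that all $F_n$ are regular at $\infty$. As $E(0)=1$, the case $r=0$ of \eqref{eq:local} gives $F=1+\rho x^{-1}+O(x^{-2})$ for some $\rho\in\Q\pser\hbar$. The coefficient of $x^{-1}$ in the expansion of $\vartheta^{j-1}\frac x{1-x}$ at $\infty$ is $(-1)^j$. So the case $r=1$ gives
$$-\rho=\sum_{j\ge1}p_j(-c/m)(-\hbar)^j=\frac{q^{-1/m}-1}{q^{-1}-1}-\frac1m.$$
Since $f-f_0=(1-mx)(F-1)$, it follows that
$$\sum_{n\ge1}f_n(m,\infty)(q-1)^n=-m\rho=m\,\frac{q-q^{1-1/m}}{q-1}-1.$$
Thus $f_n(m,\infty)=-m\binom{1-1/m}{n+1}$, which is finite and nonzero. This gives the degree and the leading coefficient.

Finally, $p_1(\nu)=\nu(\nu+1)/2$. So \eqref{eq:diff} gives
$$F_1=-\frac12\partial(\partial+1)\frac x{1-x}=\binom m2\frac{x(x-1)}{(1-mx)^3},$$
and $f_1=(1-mx)F_1$.
\end{proof}

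\section{Stratifications by tori}\label{sec:tori}
Let $M_d$ be the moduli space of irreducible complex representations of dimension $d$ of the $m$-loop quiver, where $m\ge2$. It is a smooth irreducible variety. The irreducible tuples of matrices form a principal $\PGL_d$-bundle over $M_d$, which defines an Azumaya algebra of degree $d$. Its generic fibre is the generic division algebra $\UD$ of degree $d$ on $m$ generic matrices over $\CC$.

We need two classical facts about $\UD$, see \cite{Am}, \cite[Chapter 3]{Row} and \cite[Chapter 14]{Sal}. First, its class in the Brauer group has order $d$. Second, it is not a cyclic algebra if $d$ is not squarefree. The second fact comes from Amitsur's specialization theorem: if $\UD$ were cyclic, then so would be every central division algebra of degree $d$ over a field containing $\CC$, and twisted Laurent series provide counterexamples.

\begin{thr}\label{thr:tori}
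If $d$ is not squarefree, then no Zariski open subset of $M_d$ is isomorphic to a torus. In particular, $M_d$ has no finite stratification by tori.
\end{thr}
\begin{proof}
Suppose that $T\subset M_d$ is an open torus, with character lattice $X$. We use the description of its Brauer group by symbols (cf.\ \cite{Mag}). The class of the Azumaya algebra on $T$ is annihilated by $d$. By the Kummer sequence, it comes from an element of
$$H^2_{\text{\'et}}(T,\Z/d)\simeq\Lambda^2X\otimes\Z/d,$$
where $y\wedge y'$ corresponds to the symbol algebra of degree $d$ on $y,y'$. By the normal form of alternating forms over $\Z$, this element equals $\sum_jb_j\,y_{2j-1}\wedge y_{2j}$ for some basis $y_1,y_2,\dots$ of $X$ and some integers $b_j$.

Put $n_j=d/\gcd(b_j,d)$. Then $\UD$ is Brauer equivalent over $\CC(T)$ to the tensor product $S$ of the symbol algebras with generators $u_j,v_j$ and relations
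$$u_j^{n_j}=y_{2j-1},\qquad v_j^{n_j}=y_{2j},\qquad u_jv_j=\xi_jv_ju_j,$$
for suitable primitive $n_j$-th roots of unity $\xi_j$. As the $y_i$ form a basis of $X$, the algebra $S$ is a central localization of a twisted Laurent polynomial ring. So it has no zero divisors and is a division algebra. Therefore $\UD\simeq S$ and $\prod_jn_j=d$.

The order $d$ of the Brauer class divides the least common multiple of the $n_j$, so the $n_j$ are pairwise coprime. A tensor product of cyclic algebras of pairwise coprime degrees is cyclic. Hence $\UD$ is cyclic, a contradiction. The last assertion follows because a finite stratification of an irreducible variety has an open stratum.
\end{proof}

\begin{rmr}
Theorem \ref{thr:loops} gives a numerical substitute for (C). For a stable graph $G$ with stabilizer $S_G\subset S_\al$, the average of $\det(q-\si\mid H_1(G,\Q))$ over $S_G$ is the number of $\F_q$-points of the quotient of the torus $H^1(G,\mathbb G_{\rm m})$ by $S_G$. So $M_d$ has the same counting polynomial as a disjoint union of finite quotients of tori, one for each $S_d$-orbit of strongly connected graphs in $\Ga[d]$.
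\end{rmr}

\end{document}
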